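# A short proof that strongly Wilf-equivalent words are rearrangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pantone and Vatter used the cluster method to prove that strongly Wilf-equivalent words in the generalized factor order are rearrangements of each other. We give a half-page proof directly from the definition, by looking at words with a single small letter. Separately, we show that "strongly" cannot be omitted: there are Wilf-equivalent words of length 34 that are not rearrangements. This disproves the Rearrangement Conjecture of Kitaev, Liese, Remmel and Sagan.

## 1. Introduction

Let $\mathbb P^*$ be the set of words over the positive integers. Write $|w|$ for the length of a word $w$ and $\|w\|$ for the sum of its letters. Fix a nonempty word $u=u_1\cdots u_k$. A *window* of $w$ is a block $w_{s+1}\cdots w_{s+k}$ of $k$ consecutive letters. It *dominates* $u$ if $w_{s+i}\ge u_i$ for all $i$. Put

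$$
A_u(x,y,z)=\sum_{w\in\mathbb P^*}x^{|w|}\,y^{\|w\|}\,z^{\#\{\text{windows of }w\text{ dominating }u\}}.
$$

Words $u$ and $v$ are *Wilf-equivalent* if $A_u(x,y,0)=A_v(x,y,0)$, and *strongly Wilf-equivalent* if $A_u(x,y,z)=A_v(x,y,z)$. They are *rearrangements* of each other if they have the same multiset of letters.

### Previous results

Kitaev, Liese, Remmel and Sagan [3] conjectured that Wilf-equivalent words are rearrangements of each other. This is the *Rearrangement Conjecture*. Langley, Liese and Remmel [4] proved it when each of the two words is a weakly increasing word followed by a weakly decreasing word. The best general result is the following.

**Theorem 1** (Pantone and Vatter [5, Theorem 1.1]). *If two words in $\mathbb P^*$ are strongly Wilf-equivalent, then they are rearrangements of each other.*

The only earlier proof we know is the original one. It uses the Goulden–Jackson cluster method [2] to pass from $A_u$ to a generating function for minimal clusters. It then forms $k-1$ signed combinations of coefficients of that function and differentiates them at $y=1$. Five propositions, on the top, bottom and middle columns of arrays of overlapping copies of $u$, show that the result is a triangular linear system for the sorted letters of $u$.

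Pantone and Vatter also conjectured that Wilf-equivalence implies strong Wilf-equivalence [5, Conjecture 1.2]. Both conjectures are restated in [1], and we know of no earlier resolution of either.

### What is new

Our main contribution is the proof of Theorem 1 in Section 2. Like the original, it recovers the letters of $u$ from the behaviour of a generating function at $y=1$. However, it works with $A_u$ itself. It needs no clusters, inclusion–exclusion, bijections or linear system, and it quotes no other result.

Section 3 is independent of that proof. It shows that the hypothesis of Theorem 1 cannot be weakened to Wilf-equivalence.

**Theorem 2.** *The following words of length $34$ over $\{1,2,3\}$ are Wilf-equivalent:*

$$
\begin{aligned}
u&=22222\;33333333333\;11\;333\;11\;33\;11\;333\;11\;33,\\
v&=33333333333\;22\;333\;11\;33\;212\;33\;11\;33\;2\;11\;22.
\end{aligned}
$$

The letter $1$ occurs eight times in $u$ and seven times in $v$. So the Rearrangement Conjecture is false. By Theorem 1, so is Conjecture 1.2 of [5].

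## 2. Proof of Theorem 1

The idea is that a lone small letter $t$, surrounded by large letters, spoils one window for each letter of $u$ that exceeds $t$.

*Proof.* Suppose $A_u=A_v$, and fix an integer $M$ greater than every letter of $u$ and $v$. It suffices to recover the multiset of letters of $u$ from $A_u$ and $M$.

The length $k$ of $u$ is the least $n$ for which $z$ appears in $[x^n]A_u$. Let $f(w)$ be the number of windows of $w$ that do *not* dominate $u$. A word of length $n\ge k$ has $n-k+1$ windows, so $A_u$ determines

$$
F_n(y,z)=\sum_{|w|=n}y^{\|w\|}z^{f(w)}=z^{\,n-k+1}\,[x^n]A_u(x,y,1/z).
$$

We take $y$ and $z$ to be real numbers in $(0,1)$.

Call a letter *small* if it is less than $M$, and *large* otherwise. A large letter exceeds every letter of $u$. So $f(w)$ depends only on $n$ and on the positions and values of the small letters of $w$, and $f(w)=0$ if there are none. Write $f_n(j,t)$ for its value when the only small letter is a $t$ in position $j$.

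Group the words of length $n$ by the positions and values of their small letters. There are finitely many groups. Summing over the values of one large letter gives a factor $Y=y^M/(1-y)$, which tends to infinity as $y\to1$. Hence, for fixed $n$ and $z$,

$$
F_n(y,z)=Y^n+Y^{n-1}\sum_{t=1}^{M-1}\sum_{j=1}^{n}y^t z^{f_n(j,t)}+O(Y^{n-2})\qquad(y\to1).
$$

The three terms come from the words with no small letter, exactly one, and at least two. Therefore $A_u$ and $M$ determine

$$
G_n(z)=\lim_{y\to1}\frac{F_n(y,z)-Y^n}{Y^{n-1}}=\sum_{t=1}^{M-1}\sum_{j=1}^{n}z^{f_n(j,t)}.
$$

Let $\mu_t$ be the number of letters of $u$ greater than $t$. If $k\le j\le n-k+1$, then position $j$ lies in exactly $k$ windows, and these compare it with $u_1,\dots,u_k$, once each. So $f_n(j,t)=\mu_t$ for all but at most $2k-2$ positions $j$, and

$$
\lim_{n\to\infty}\frac{G_n(z)}{n}=z^{\mu_1}+z^{\mu_2}+\dots+z^{\mu_{M-1}}.
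$$

Since $\mu_1\ge\mu_2\ge\cdots$, listing the exponents of this polynomial in decreasing order, with multiplicity, recovers each $\mu_t$. Finally, $\mu_0=k$, and each letter $t<M$ occurs exactly $\mu_{t-1}-\mu_t$ times in $u$. ∎

**Remark (two lengths suffice).** Let $n\ge 2k-1$ and $j<k$. The $j$th position of a word of length $n$ is compared with the first $j$ letters of $u$, and the $j$th position from the end is compared with the last $j$ letters. The contributions of these positions to $G_n$ do not depend on $n$, so

$$
G_{n+1}(z)-G_n(z)=\sum_{t=1}^{M-1}z^{\mu_t}.
$$

Thus two words $u,v$ of length $k$ are rearrangements as soon as $A_u$ and $A_v$ have the same coefficients of $x^n$ and $x^{n+1}$ for a single $n\ge 2k-1$.

## 3. Proof of Theorem 2

We count the words with no dominating window by inclusion–exclusion, as in the cluster method [2, 5]. We then cancel all terms in which $u$ and $v$ differ. We also use the observation that translating the upper layer of a word does not change these terms. This is the idea behind the rigid shifts of Fidler, Glasscock, Miceli, Pantone and Xu [1].

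Below, $[a,b]$ denotes an interval of integers, and $L+S=\{\ell+s:\ell\in L,\ s\in S\}$.

### The level sets

Define

$$
\begin{aligned}
B&=[-22,-12]\cup[-9,-7]\cup[-4,-3]\cup[1,2]\cup[5,6], & B'&=B\cup\{0\},\\
C&=[-22,-7]\cup[-4,-2]\cup[1,2]\cup[5,7]\cup[10,11], & C'&=C\cup\{0\}.
\end{aligned}
$$

Then

$$
B'+5=[-17,-7]\cup[-4,-2]\cup[1,2]\cup[5,7]\cup[10,11],
$$

and so

$$
C=B\cup(B'+5),\qquad C'=B'\cup(B'+5). \tag{1}
$$

Index the letters of $u$ and $v$ by $[-22,11]$. Reading off the two words gives

$$
\begin{aligned}
\{i:u_i\ge2\}&=C, & \{i:u_i=3\}&=B'+5,\\
\{i:v_i\ge2\}&=C', & \{i:v_i=3\}&=B.
\end{aligned} \tag{2}
$$

Put $Q=C\setminus B=\{-11,-10,-2,7,10,11\}$.

**Lemma 3.** *For each $q\in Q$ there is an integer $r=r(q)$ strictly between $0$ and $q$ such that each $L\in\{B,B',C,C'\}$ satisfies*

$$
L-r\subseteq L\cup(L-q). \tag{3}
$$

*Proof.* Choose $r$ as in the table below. We claim that for every $b\in B'$, at least one of $b-r$ and $b-r+q$ lies in $B$.

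| $q$ | $-11$ | $-10$ | $-2$ | $7$ | $10$ | $11$ |
|---|---|---|---|---|---|---|
| $r$ | $-1$ | $-1$ | $-1$ | $4$ | $9$ | $10$ |
| $b-r$ | $b+1$ | $b+1$ | $b+1$ | $b-4$ | $b-9$ | $b-10$ |
| $b-r+q$ | $b-10$ | $b-9$ | $b-1$ | $b+3$ | $b+1$ | $b+1$ |

The elements $b\in B'$ with $b+1\notin B$ are $-12,-7,-3,2,6$. Subtracting $1$, $9$ and $10$ from them gives, respectively,

$$
\{-13,-8,-4,1,5\},\qquad \{-21,-16,-12,-7,-3\},\qquad \{-22,-17,-13,-8,-4\}.
$$

All three sets lie in $B$. This proves the claim for $q\ne7$.

The elements $b\in B'$ with $b+3\notin B$ are

$$
-14,\,-13,\,-9,\,-8,\,-4,\,-3,\,0,\,1,\,5,\,6.
$$

Subtracting $4$ gives $-18,-17,-13,-12,-8,-7,-4,-3,1,2$, all of which lie in $B$. This proves the claim for $q=7$.

The claim says that $B'-r\subseteq B\cup(B-q)$, which gives (3) for both $B$ and $B'$. Property (3) is preserved by translations and unions, so by (1) it also holds for $C$ and $C'$. ∎

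### Inclusion–exclusion

We must show that $[x^n]A_u(x,y,0)=[x^n]A_v(x,y,0)$ for every $n$. For $n<34$ there are no windows, and this is clear.

Let $n\ge34$, and index a word $w$ of length $n$ by $[-22,n-23]$. Its windows occupy the intervals $[-22,11]+s$ for $s\in[0,n-34]$.

Fix $S\subseteq[0,n-34]$. By (2), the windows with $s\in S$ all dominate $u$ exactly when $w_j\ge2$ on $C+S$ and $w_j\ge3$ on its subset $B'+5+S$. Since $|B'+5+S|=|B'+S|$, the sum of $y^{\|w\|}$ over these words is

$$
\left(\frac{y}{1-y}\right)^{n}y^{e_u(S)},\qquad\text{where } e_u(S)=|C+S|+|B'+S|.
$$

The same formula holds for $v$, with $e_v(S)=|C'+S|+|B+S|$. By inclusion–exclusion, it remains to prove

$$
\sum_{S\subseteq[0,n-34]}(-1)^{|S|}\left(y^{e_u(S)}-y^{e_v(S)}\right)=0. \tag{4}
$$

The union of $C+S$ and $B'+S$ is $C'+S$, and their intersection contains $B+S$. Hence

$$
e_u(S)-e_v(S)=|J(S)|,\qquad\text{where } J(S)=\bigl((C+S)\cap(B'+S)\bigr)\setminus(B+S).
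$$

So only sets $S$ with $J(S)\neq\varnothing$ contribute to (4).

### A sign-reversing involution

Suppose $J(S)\ne\varnothing$, and let $j=\min J(S)$. Since $j$ lies in $B'+S$ but not in $B+S$, we have $j\in S$. Since $j$ lies in $C+S$ but not in $B+S$, we have $j-q\in S$ for some $q\in Q$. Choose such a $q$ with $|q|$ as large as possible, taking the positive one in a tie, and let $r=r(q)$.

Form $S^*$ from $S$ by adding $j-r$ if it is absent and removing it if it is present. The integer $j-r$ lies strictly between the elements $j$ and $j-q$ of $S$. Thus $S^*\subseteq[0,n-34]$, and $S^*$ still contains $j$ and $j-q$. By Lemma 3,

$$
L+(j-r)\subseteq(L+j)\cup\bigl(L+(j-q)\bigr)\qquad\text{for } L\in\{B,B',C,C'\}.
$$

Therefore $L+S^*=L+S$ for all four sets $L$.

It follows that passing from $S$ to $S^*$ preserves $e_u$, $e_v$ and $J$, and hence $j$. It also preserves the choice of $q$, because $|r|<|q|$. So $S\mapsto S^*$ is an involution on the sets with $J(S)\ne\varnothing$. It changes the parity of $|S|$, so the terms of (4) cancel in pairs. This proves Theorem 2. ∎

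We do not claim that 34 is the least possible length of a counterexample. The two words have sum 81, well beyond the computer check in [5], which covered patterns of sum at most 11.
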